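\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\note}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}
\title[Irrigable measures]{Irrigable measures for power and general concave costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain two-sided estimates for the least cost of irrigating an arbitrary probability measure from a point, in branched transport with a concave cost $H$. In $\R^d$ this cost is comparable, with constants depending only on $d$, to a square function which records the mass lying away from lines. For $H(m)=m^\alpha$ it is comparable to an energy of Wolff type, in every complete separable geodesic space and with constants independent of the space. This gives necessary and sufficient conditions for irrigability in place of the known criteria by dimension. For power costs we also identify the purely non-irrigable part of a measure by a Wiener type test, and we characterize the compact sets on which every measure is irrigable.

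\medskip
\noindent{\sc R\'esum\'e.}
Nous encadrons le co\^ut minimal d'irrigation d'une mesure quelconque, pour tout co\^ut concave, par une fonction carr\'ee de type Jones et, pour les co\^uts puissances, par une \'energie de type Wolff. Il en r\'esulte une caract\'erisation des mesures irrigables, ainsi qu'un test de type Wiener.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the branched transport energy
\begin{equation}\label{energy}
 \CE_H(\eta)=\int\Big(\int_\gamma h(\theta_\eta)\,ds\Big)\,d\eta(\gamma).
\end{equation}
Here $\eta$ is a Borel probability measure on rectifiable curves $\gamma:[0,1]\to X$, and $\theta_\eta(x)=\eta\{\gamma:x\in\gamma([0,1])\}$ is the mass passing through $x$. The space $X$ is a complete separable geodesic metric space with a base point $o$, the main example being $X=\R^d$, $o=0$. The \emph{cost} $H:[0,1]\to[0,\infty)$ is continuous, concave and non-decreasing, with $H(0)=0<H(1)$. The non-increasing function $h$ is given by $h(m)=H(m)/m$, $h(0)=H'(0+)\le\infty$.

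Let $\mu$ be a Borel probability measure on $X$. We say that $\eta$ is a \emph{plan} for $\mu$ if $\eta$-a.e.\ curve starts at $o$ and $\gamma(1)$ has law $\mu$. Put
\[ E_H(\mu)=\inf\{\CE_H(\eta):\ \eta\text{ is a plan for }\mu\}. \]
The measure is \emph{$H$-irrigable} if $E_H(\mu)<\infty$. When $H(m)=m^\alpha$, $0<\alpha<1$, we write $E_\alpha$ and speak of $\alpha$-irrigable measures. A non-zero finite measure is called $\alpha$-irrigable if its normalization is.

Two questions arise at once. Which measures are irrigable? Can the size of $E_H(\mu)$ be read off from $\mu$ without constructing a network? Our purpose is to answer both.

We first recall what is known. The discrete problem is due to Gilbert \cite{Gi}. Its continuous versions were introduced by Xia \cite{Xi} and by Maddalena, Solimini and Morel \cite{MSM}; see \cite{BCM}, and \cite{BW} for general costs. If $\alpha>1-1/d$, every compactly supported measure in $\R^d$ is $\alpha$-irrigable. If $\alpha\le 1-1/d$, Lebesgue measure on a cube is not. For a general cost, the condition $\int_0^1H(m)m^{1/d-2}dm<\infty$ makes every compactly supported measure irrigable \cite{BW}.

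For an individual measure, Devillanova and Solimini \cite{DS} proved that an $\alpha$-irrigable measure is concentrated on a set of Hausdorff dimension at most $1/(1-\alpha)$, and that a measure whose support has upper Minkowski dimension less than $1/(1-\alpha)$ is $\alpha$-irrigable. They also related the critical exponent to the rate of approximation by atomic measures. Xia and Vershynina \cite{XV} studied a related transport dimension. Paolini and Stepanov \cite{PS} studied the purely non-irrigable part of a measure. The criteria in these works are of a dimensional nature. Dimension does not decide irrigability at the critical exponent (see the example in Section \ref{s:dyadic}), and it does not give the size of the cost. As far as we know, no explicit necessary and sufficient condition has been given, even for power costs in the plane.

The limiting cost $H=\chi_{(0,1]}$ charges only the length of the network. In that case the answer is the travelling salesman theorem of Jones \cite{Jo} and Okikiolu \cite{Ok}. Badger and Schul \cite{BS} characterized the measures carried by one, or by countably many, rectifiable curves. In these problems the cost of a piece of curve does not depend on the mass that it carries.

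The first part of the paper (Sections 2 and 3) contains the two-sided estimates. For a dyadic cube $Q\subset\R^d$ of side $\ell(Q)$ and $s>0$, put
\[ m_Q(s)=\inf_L\ \mu\{x\in 3Q:\ \dist(x,L)>s\,\ell(Q)\}, \]
where $L$ runs over all lines. Define
\begin{equation}\label{J}
 J_H(\mu)=\int_0^\infty H\big(\mu\{|x|>r\}\big)\,dr+\sum_Q\ell(Q)\int_0^\infty H\big(m_Q(s)\big)\,s\,ds,
\end{equation}
the sum being over the dyadic cubes of all sizes.

\medskip\noindent{\bf I.} \emph{Let $X=\R^d$, $d\ge2$. There is a constant $C$ depending only on $d$ such that, for every cost $H$ and every probability measure $\mu$,}
\[ C^{-1}J_H(\mu)\le E_H(\mu)\le C\,J_H(\mu). \]
\emph{In particular, $\mu$ is $H$-irrigable if and only if $J_H(\mu)<\infty$.}

\medskip
No doubling, density or support condition is imposed on $\mu$. For power costs the lines can be dispensed with. Put
\begin{equation}\label{W}
 W^\mu(x)=\int_0^{|x|}\mu\big(B(x,r)\big)^{\alpha-1}\,dr .
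\end{equation}
This has the form of the potentials of Hedberg and Wolff \cite{HW}, but with a negative exponent.

\medskip\noindent{\bf II.} \emph{In every space $X$, for $0<\alpha<1$ and every probability measure $\mu$,}
\[ \frac{\alpha}{11}\int W^\mu\,d\mu\le E_\alpha(\mu)\le 436\int W^\mu\,d\mu . \]

\medskip
In the second part (Sections 4 and 5) we draw consequences. The principal ones are the following.

\medskip\noindent{\bf III.} \emph{Let $G$ be the set of points $x$ where $\int_0^1\mu(B(x,r))^{\alpha-1}dr<\infty$. Then $\mu|_G$ is a countable sum of $\alpha$-irrigable measures, while no non-zero measure $\nu\le\mu|_{X\setminus G}$ is $\alpha$-irrigable.}

\medskip\noindent{\bf IV.} \emph{Every probability measure on a non-empty compact set $A$ is $\alpha$-irrigable if and only if $A$ carries a probability measure $\mu$ such that $W^\mu$ is bounded on $A$.}

\medskip
We also show that, for power costs, the dyadic construction of \cite{Xi} has finite cost whenever any plan does, and we extend the estimates to two measures with separated supports.

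The proofs compare $E_H(\mu)$ with a dyadic series of expected lengths of tours through random samples from $\mu$. That comparison is a continuous version of results on discrete network design. The use of sampling is due to Gupta, Kumar and Roughgarden \cite{GKR}. The superposition of light trees along a sparse sequence of levels is due to Goel and Post \cite{GP}. We prove the version that we need in full. The new step is the evaluation of the series in terms of \eqref{J} and \eqref{W}. The theorem of Jones and Okikiolu is used in the proof of {\bf I} and is stated in Appendix~A.

\medskip
\hspace{1cm}\underline{Some notation}
\begin{itemize}
\item $|x-y|$ is the distance in $X$, $|x|=|x-o|$, and $B(x,r)$ is the closed ball.
\item $\CP(A)$ is the set of Borel probability measures on $A$.
\item Dyadic cubes are half open. $3Q$ is the closed concentric cube of side $3\ell(Q)$.
\item $\CH^1$ is one-dimensional Hausdorff measure. A continuum is a compact connected set.
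\item $\tau(F)$ is the least length of a closed polygon through the finite set $F$.
\item $\xi_1,\xi_2,\dots$ are independent points with law $\mu$, $S_n=\{o,\xi_1,\dots,\xi_n\}$, and
\[ L_n=L_n(\mu)=\EE\,\tau(S_n),\qquad \delta_n=\EE\int\dist(x,S_n)\,d\mu(x). \]
\item $f\sim g$ means that $f/g$ lies between two positive constants.
\end{itemize}

\section{Upper estimate of the irrigation cost}
Let $\lambda$ be the measure on $(0,1]$ such that $\lambda([m,1])=H'_-(m)$, the left derivative of $H$. Put $H_t(m)=\min(m,t)$. Then
\begin{equation}\label{rep}
 H(m)=\int H_t(m)\,d\lambda(t),\qquad h(m)=\int\min(1,t/m)\,d\lambda(t)\qquad(0\le m\le1).
\end{equation}
By Tonelli's theorem, $\CE_H=\int\CE_{H_t}\,d\lambda(t)$ and $J_H=\int J_{H_t}\,d\lambda(t)$. For $k\ge0$ put $I_k=(2^{-k-1},2^{-k}]$. Then
\begin{equation}\label{Ht}
 \tfrac12H_{2^{-k}}\le H_t\le H_{2^{-k}}\qquad\text{for }t\in I_k .
\end{equation}
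Finally we denote
\begin{equation}\label{Lambda}
 \lambda_k=\lambda(I_k),\qquad b_k=2^{-k}L_{2^k},\qquad \Lambda_H(\mu)=\sum_{k\ge0}\lambda_kb_k .
\end{equation}
The elementary properties of $\tau$, $L_n$ and $\delta_n$ used below are collected in Appendix~A.

\begin{theorem}\label{t:up}
For every cost $H$ and every $\mu\in\CP(X)$,
\begin{align}
 E_H(\mu)&\le109\,\Lambda_H(\mu),\label{up1}\\
 E_H(\mu)&\le436\int\!\!\int_0^{|x|}h\big(\mu(B(x,r))\big)\,dr\,d\mu(x).\label{up2}
\end{align}
If $X=\R^d$, $d\ge2$, then also
\begin{equation}\label{up3}
 E_H(\mu)\le C(d)\,J_H(\mu).
\end{equation}
\end{theorem}

The plan is built from the graphs given by the next lemma, which is a form of the construction of Khuller, Raghavachari and Young \cite{KRY}. The length of an edge is the distance between its ends.

\begin{lemma}\label{l:last}
Let $F,F'$ be finite sets containing $o$. There is a graph with vertices in $F\cup F'$ and total length at most $2\tau(F)$ with the following property. Every $y\in F$ is joined to some point $\pi(y)\in F'$ by a path, without repeated edges, of length at most $3\dist(y,F')$.
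\end{lemma}

\begin{proof}
List $F$ as $v_0=o,v_1,\dots,v_N$ in the order of a shortest tour, and take the edges $v_{i-1}v_i$. Mark $v_0$ and examine $v_1,v_2,\dots$ in turn. Let $v$ be the last marked vertex before $v_i$, and let $s_i$ be the length of the polygon from $v$ to $v_i$. If $s_i>\dist(v_i,F')$, mark $v_i$ and add an edge from $v_i$ to a nearest point of $F'$. The added edges are shorter than disjoint arcs of the tour, so their total length is at most $\tau(F)$.

A marked vertex uses its own added edge, and $o$ uses the empty path. An unmarked vertex $v_i$ goes back to $v$ and follows the path of $v$. The length of this path is
\[ s_i+\dist(v,F')\le2s_i+\dist(v_i,F')\le3\dist(v_i,F').\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}]
We may assume that $\int|x|\,d\mu<\infty$. Otherwise the three right hand sides are infinite, because $L_n=\infty$ and $H(m)\ge H(1)m$.

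\note{Choice of the levels}
Fix $\varepsilon>0$. Choose integers $0\le N_1<N_2<\cdots$ with $\sum_iH(2^{-N_i})\le\varepsilon$, and put
\[ \tilde b_k=b_k+\sum_i\min(2^{-N_i},2^{-k}),\qquad \tilde a_k=2^k\tilde b_k . \]
By Lemma \ref{l:tours}, $\tilde b_k$ is non-increasing and tends to $0$, while $\tilde a_k$ is positive and non-decreasing. The added term ensures that $\tilde a_k\to\infty$. By \eqref{rep} and \eqref{Ht},
\begin{equation}\label{perturb}
 \sum_k\lambda_k\tilde b_k\le\Lambda_H(\mu)+2\varepsilon .
\end{equation}
Put $k_0=0$. Let $k_{j+1}$ be the least $k>k_j$ such that
\begin{equation}\label{levels}
 \tilde a_k\ge2\tilde a_{k_j}\quad\text{and}\quad \tilde b_k\le\tilde b_{k_j}/8 .
\end{equation}
Write $A_j=\tilde a_{k_j}$, $B_j=\tilde b_{k_j}$ and $B_{-1}=8B_0$. By Lemma \ref{l:tours}(c) there are finite sets $F_j\ni o$, $j\ge0$, such that, with $d_j(x)=\dist(x,F_j)$,
\begin{equation}\label{Fj}
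 \tau(F_j)\le2A_j,\qquad \int d_j\,d\mu\le2B_j .
\end{equation}
Put $F_{-1}=\{o\}$. Since $\int|x|\,d\mu=b_0/2$, the second inequality also holds for $j=-1$. For $j\ge0$, let $G_j$ and $\pi_j$ be given by Lemma \ref{l:last} with $F=F_j$, $F'=F_{j-1}$. The total length of $G_j$ is at most $4A_j$. We realize each edge by a fixed geodesic, and we regard edges of different graphs as distinct.

\note{Construction of the plan}
For $j\ge0$ put $D_j(x)=3\sum_{i\ge j}4^{i-j}d_i(x)$. By \eqref{levels} and \eqref{Fj}, $\int D_j\,d\mu\le12B_j$. If $y\in F_j$, the path from $y$ to $\pi_j(y)$ has length at most $3(|x-y|+d_{j-1}(x))$. Hence
\begin{equation}\label{step}
 |x-\pi_j(y)|\le4|x-y|+3d_{j-1}(x).
\end{equation}
Start from a point $y_J\in F_J$ nearest to $x$ and apply \eqref{step} repeatedly. We obtain points $y_j\in F_j$ such that
\begin{equation}\label{chain}
 \pi_j(y_j)=y_{j-1},\qquad |x-y_j|\le D_j(x)
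\end{equation}
for $0\le j\le J$, where $y_{-1}=o$. Since $\prod_jF_j$ is compact, there is an infinite sequence satisfying \eqref{chain} for every $j\ge0$. Order each $F_j$ and take the lexicographically first such sequence. It depends on $x$ in a Borel manner.

Let $\ell_j(x)$ be the length of the path in $G_j$ between $y_{j-1}$ and $y_j$. Then $\ell_j\le3(D_j+d_{j-1})$, so that
\begin{equation}\label{legs}
 \int\ell_j\,d\mu\le36B_j+6B_{j-1}\le11B_{j-1}.
\end{equation}
Thus, for $\mu$-a.e.\ $x$, we have $\sum_j\ell_j(x)<\infty$ and $y_j\to x$. Traverse the $j$-th path during the interval $[1-2^{-j},1-2^{-j-1}]$. This defines a rectifiable curve $\gamma_x$ from $o$ to $x$. The image $\eta$ of $\mu$ under $x\mapsto\gamma_x$ is a plan for $\mu$.

\note{Estimate of the energy}
For an edge $e$ of length $|e|$, let $\theta_e$ be the measure of the set of $x$ whose path uses $e$. Along $e$ we have $\theta_\eta\ge\theta_e$, and no path uses $e$ twice. Since $H_t(m)/m$ is non-increasing, \eqref{legs} gives
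\begin{equation}\label{sumlevels}
 \CE_{H_t}(\eta)\le\sum_{i\ge0}\sum_{e\in G_i}|e|\min(\theta_e,t)\le\sum_{i\ge0}\min(4tA_i,\,11B_{i-1}).
\end{equation}
Take $t=2^{-k}$, and let $k_j\le k<k_{j+1}$. The terms with $i\le j$ contribute at most $8tA_j\le8\tilde b_k$. The terms with $i\ge j+2$ contribute at most $\frac{88}7B_{j+1}\le13\tilde b_k$.

It remains to consider $i=j+1$. One of the conditions \eqref{levels} fails at $k'=k_{j+1}-1\ge k$. If $\tilde a_{k'}<2A_j$, then $A_{j+1}\le2\tilde a_{k'}\le4\tilde a_k$, and the term is at most $16\tilde b_k$. If $\tilde b_{k'}>B_j/8$, then $B_j\le8\tilde b_k$, and the term is at most $88\tilde b_k$.

Therefore $\CE_{H_{2^{-k}}}(\eta)\le109\,\tilde b_k$ for every $k$. By \eqref{Ht} and \eqref{perturb}, $\CE_H(\eta)\le109(\Lambda_H(\mu)+2\varepsilon)$. This proves \eqref{up1}.

\note{Proof of \eqref{up2}}
Let $n=2^k$ and $t\in I_k$. We use Lemma \ref{l:tours}(b) and the inequality $\sum_{i<n}(1-m)^i\le\min(n,1/m)$. As $1/n\le2t$, they give
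\[ b_k\le\frac2n\sum_{i<n}\delta_i\le4\int\!\!\int_0^{|x|}\min\Big(1,\frac{t}{\mu(B(x,r))}\Big)\,dr\,d\mu(x). \]
Integrate with respect to $\lambda$, and use \eqref{rep} and \eqref{up1}.

\note{Proof of \eqref{up3}}
Apply Theorem \ref{t:jones}(b) to $K=\{\xi_1,\dots,\xi_n\}$, and add the segment from $0$ to $\xi_1$. By \eqref{tour1},
\[ \tau(S_n)\le C\Big(\max_{i\le n}|\xi_i|+\sum_Q\beta_K(Q)^2\ell(Q)\Big). \]
If $\beta_K(Q)>s$ then, whatever the line $L$, some $\xi_i$ lies in $3Q$ at distance greater than $s\ell(Q)$ from $L$. Hence
\[ \PP\big(\beta_K(Q)>s\big)\le\min\big(1,n\,m_Q(s)\big). \]
Similarly $\PP(\max_i|\xi_i|>r)\le\min(1,n\mu\{|x|>r\})$. Taking expectations, we obtain
\begin{equation}\label{LnJ}
 L_n\le C(d)\,n\,J_{H_{1/n}}(\mu).
\end{equation}
By \eqref{Ht}, $b_k\le2C(d)J_{H_t}(\mu)$ for $t\in I_k$. Integration with respect to $\lambda$ and \eqref{up1} give \eqref{up3}.
\end{proof}

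\section{Lower estimate of the irrigation cost}
We now show that no plan can do essentially better.

\begin{theorem}\label{t:low}
For every cost $H$ and every $\mu\in\CP(X)$,
\begin{align}
 \Lambda_H(\mu)&\le4E_H(\mu),\label{low1}\\
 \int\!\!\int_0^{|x|}H'_-\big(\mu(B(x,r))\big)\,dr\,d\mu(x)&\le11E_H(\mu).\label{low2}
\end{align}
If $X=\R^d$, $d\ge2$, then also
\begin{equation}\label{low3}
 J_H(\mu)\le C(d)\,E_H(\mu).
\end{equation}
\end{theorem}

The proof rests on two lemmas. In the first one the curves need not start at $o$.

\begin{lemma}\label{l:union}
Let $\gamma_1,\dots,\gamma_n$ be independent rectifiable curves with law $\eta$, and let $K_1,\dots,K_n$ be their images. There is a random variable $Z\ge\CH^1(\bigcup_iK_i)$ such that $\EE Z\le n\,\CE_{H_{1/n}}(\eta)$.
\end{lemma}

\begin{proof}
For a Borel set $U$ we have $\CH^1(K_i\cap U)\le\int_{\gamma_i}\chi_U\,ds$. We may therefore take
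\[ Z=\sum_{i=1}^n\int_{\gamma_i}\prod_{j<i}\chi_{X\setminus K_j}\,ds . \]
By independence,
\[ \EE Z=\int\!\!\int_\gamma\sum_{i=1}^n(1-\theta_\eta)^{i-1}\,ds\,d\eta\le\int\!\!\int_\gamma\min(n,1/\theta_\eta)\,ds\,d\eta=n\,\CE_{H_{1/n}}(\eta).\qedhere \]
\end{proof}

\begin{lemma}\label{l:JSigma}
Let $\Sigma\subset\R^d$ be a continuum containing $0$, and put $f(x)=\dist(x,\Sigma)$. For $0<t\le1$,
\[ J_{H_t}(\mu)\le C(d)\Big(t\,\CH^1(\Sigma)+\int f\,d\mu\Big). \]
\end{lemma}

\begin{proof}
Since $|x|\le\CH^1(\Sigma)+f(x)$, the first term of $J_{H_t}(\mu)$ is at most $t\CH^1(\Sigma)+\int f\,d\mu$.

Fix a dyadic cube $Q$ of side $\ell$, and let $\hat Q$ be its parent. Put $w_Q=2\beta_\Sigma(\hat Q)$, and let $L$ be a line such that $\Sigma\cap3\hat Q$ lies within distance $w_Q\ell$ of $L$. If $x\in3Q$ and $f(x)\le\ell$, then a point of $\Sigma$ nearest to $x$ belongs to $3\hat Q$. In that case
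\[ \dist(x,L)\le w_Q\ell+f(x). \]
Put $s_0=2\sqrt d$. Then $m_Q(s)=0$ for $s\ge s_0$. Suppose that $2w_Q<s<s_0$, $x\in3Q$ and $\dist(x,L)>s\ell$. The last display shows that $f(x)>\min(1,s/2)\ell\ge s\ell/s_0$. Consequently
\begin{align*}
 \int_0^\infty\min(t,m_Q(s))\,s\,ds
 &\le2t\,w_Q^2+\int_0^{s_0}\mu\{x\in3Q:f(x)>s\ell/s_0\}\,s\,ds\\
 &=2t\,w_Q^2+\frac{s_0^2}2\int_{3Q}\min(1,f/\ell)^2\,d\mu .
\end{align*}
Multiply by $\ell(Q)$ and sum over $Q$. Each cube has $2^d$ children, so Theorem \ref{t:jones}(a) gives $\sum_Qw_Q^2\ell(Q)\le C\CH^1(\Sigma)$. Each point lies in at most $4^d$ cubes $3Q$ of a given size, and
\[ \sum_{j\in\mathbb Z}2^j\min(1,2^{-j}f)^2\le4f . \]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Since $h\ge H(1)$, we have $E_H(\mu)\ge H(1)\int|x|\,d\mu$. We may thus assume that this integral is finite.

Let $\eta$ be a plan for $\mu$. The endpoints of $n$ independent curves with law $\eta$ form a sample from $\mu$, and the union of these curves is a continuum containing $o$. By \eqref{tour1} and Lemma \ref{l:union}, $L_n\le2n\,\CE_{H_{1/n}}(\eta)$. By \eqref{Ht}, $b_k\le4\CE_{H_t}(\eta)$ for $t\in I_k$. Integration with respect to $\lambda$ gives \eqref{low1}.

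Next let $n=2^k$ and $t\in I_k$. If $m\le t$, then $(1-m)^{n-1}\ge e^{-1}$. By Lemma \ref{l:tours}(b),
\[ b_k\ge\delta_{n-1}\ge e^{-1}\int\!\!\int_0^{|x|}\chi_{\{\mu(B(x,r))\le t\}}\,dr\,d\mu(x). \]
Integrate with respect to $\lambda$, recalling that $\lambda([m,1])=H'_-(m)$. As $4e<11$, \eqref{low1} gives \eqref{low2}.

Finally let $X=\R^d$. Take the set $F$ of Lemma \ref{l:tours}(c), and let $\Sigma$ be a shortest closed polygon through $F$. Lemma \ref{l:JSigma} yields
\begin{equation}\label{JLn}
 n\,J_{H_{1/n}}(\mu)\le C(d)\,L_n .
\end{equation}
Hence $J_{H_t}(\mu)\le C(d)b_k$ for $t\in I_k$, and \eqref{low3} follows from \eqref{low1}.
\end{proof}

Statement {\bf I} is \eqref{up3} together with \eqref{low3}. Statement {\bf II} is \eqref{up2} together with \eqref{low2} for $H(m)=m^\alpha$.

\note{Remark} The gap of order $\alpha$ between the constants in {\bf II} cannot be closed. For a Dirac mass, $E_\alpha(\mu)=\int W^\mu d\mu$. For Lebesgue measure on $[0,1]$, $E_\alpha(\mu)\le1$ while $\int W^\mu d\mu\ge1/(4\alpha)$.

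\section{Properties of $E_\alpha$}
In this section $H(m)=m^\alpha$ with $0<\alpha<1$, and we write $\Lambda_\alpha$ for $\Lambda_H$.

\subsection{\normalfont\itshape The dyadic plan is optimal up to a constant}\label{s:dyadic}

\begin{theorem}\label{t:dyadic}
If $\mu\in\CP([0,1)^d)$ then, with constants depending only on $\alpha$ and $d$,
\[ 1+E_\alpha(\mu)\sim\sum_{j\ge0}2^{-j}s_j,\qquad s_j=\sum_{\ell(Q)=2^{-j}}\mu(Q)^\alpha . \]
\end{theorem}

\begin{proof}
The function $I(r)=\int\mu(B(x,r))^{\alpha-1}d\mu(x)$ is non-increasing. If $\ell(Q)=2^{-j}$ and $x\in Q$, then $B(x,2^{-j})\subset3Q$ and $Q\subset B(x,\sqrt d\,2^{-j})$. Hence
\[ I(\sqrt d\,2^{-j})\le s_j,\qquad I(2^{-j})\ge s_j':=\sum\mu(Q)\mu(3Q)^{\alpha-1}, \]
the sum being over the cubes of side $2^{-j}$ and positive mass. By H\"older's inequality and the subadditivity of $m^\alpha$,
\[ s_j\le(s'_j)^\alpha\Big(\sum\mu(3Q)^\alpha\Big)^{1-\alpha}\le(s_j')^\alpha(4^ds_j)^{1-\alpha}. \]
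Thus $s_j\le Cs'_j$, and $\sum_j2^{-j}s_j\sim\int_0^{\sqrt d}I(r)\,dr$.

The ball $B(0,r)$ can be split into $C(d)$ Borel sets $V$ of diameter at most $r$, and $\int_V\mu(B(x,r))^{\alpha-1}d\mu\le\mu(V)^\alpha\le1$. Therefore
\[ 0\le\int_0^{\sqrt d}I(r)\,dr-\int W^\mu d\mu\le C(d). \]
Since $s_0=1$, the theorem follows from {\bf II}.
\end{proof}

Up to a constant, the series bounds the cost of joining the centre of each dyadic cube to the centres of its children, as in \cite{Xi}. The new assertion is that every plan costs as much.

\note{Example} Let $D=1/(1-\alpha)\le d$ and $p>0$. Take a Cantor type measure which, for each $j$, is spread equally over $N_j\sim2^{jD}(1+j)^{-p}$ dyadic cubes of side $2^{-j}$. Its Hausdorff and Minkowski dimensions equal $D$ for every $p$. Here $2^{-j}s_j\sim(1+j)^{-p/D}$, so the measure is $\alpha$-irrigable if and only if $p>D$.

\subsection{\normalfont\itshape Sets on which a potential is bounded}

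\begin{proposition}\label{p:bounded}
Let $\mu\in\CP(X)$, and let $A$ be a Borel set on which $W^\mu\le M$. Then $E_\alpha(\nu)\le C(\alpha)M$ for every $\nu\in\CP(A)$.
\end{proposition}

\begin{proof}
Put $\rho_0(x)=|x|$ and, for $k\ge1$,
\[ \rho_k(x)=\min\Big(|x|,\ \inf\{r\ge0:\mu(B(x,r))\ge2^{-k}\}\Big). \]
These functions are $1$-Lipschitz and non-increasing in $k$. If $r<\rho_k(x)$, then $2^k\le1/\mu(B(x,r))$. Summing a geometric series under the integral in $r$, we obtain
\begin{equation}\label{rho}
 \sum_{k\ge0}2^{k(1-\alpha)}\rho_k(x)\le C(\alpha)W^\mu(x)\le C(\alpha)M\qquad(x\in A).
\end{equation}

Fix $J$ and points $x_1,\dots,x_{2^J}\in A$, and let $A'$ be the set of these points. For each $k$ we select $N_k\subset A'$ by the greedy rule of Mettu and Plaxton \cite{MP}. Examine the points of $A'$ in order of non-decreasing $\rho_k$. Select $z$ if its distance from $o$ and from all previously selected points exceeds $4\rho_k(z)$. Then $N_0=\emptyset$, and the following hold.
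\begin{enumerate}
\item[(a)] $\dist(x,N_k\cup\{o\})\le4\rho_k(x)$ for every $x\in A'$.
\item[(b)] The balls $B(z,\rho_k(z))$, $z\in N_k$, are disjoint and have $\mu$-measure at least $2^{-k}$.
\item[(c)] If $z\in N_k$, $x\in A'$ and $|x-z|\le2\rho_k(z)$, then $\rho_k(z)\le2\rho_k(x)$.
\end{enumerate}
Statement (a) and the disjointness in (b) follow from the rule. The bound on the measure holds because $\rho_k(z)<|z|$. If (c) failed, $x$ would be examined before $z$. Then $o$, or a point selected before $z$, would lie within $4\rho_k(x)<2\rho_k(z)$ of $x$, and hence within $4\rho_k(z)$ of $z$. So $z$ would not be selected.

For $k\ge1$ put $\sigma_k=\sum_{z\in N_k}\rho_{k-1}(z)$. Insert in a tour, successively, the points of $N_1,\dots,N_k$ and then $x_1,\dots,x_{2^k}$. By (a) and \eqref{tour2},
\begin{equation}\label{insert}
 \tau(\{o,x_1,\dots,x_{2^k}\})\le8\sum_{i=1}^k\sigma_i+8\sum_{i\le2^k}\rho_k(x_i)\qquad(0\le k\le J).
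\end{equation}
For $y\in X$, let $p(y)$ be the first point of $A'$ nearest to $y$. If $z\in N_k$ and $y\in B(z,\rho_k(z))$, then $|p(y)-z|\le2\rho_k(z)$. By (c),
\[ \rho_{k-1}(z)\le\rho_{k-1}(p(y))+2\rho_k(z)\le5\rho_{k-1}(p(y)). \]
By (b) it follows that $2^{-k}\sigma_k\le5\int\rho_{k-1}(p(y))\,d\mu(y)$. Since $p(y)\in A$, \eqref{rho} gives $\sum_k2^{-k\alpha}\sigma_k\le C(\alpha)M$.

Now let the $x_i$ be independent with law $\nu$. Multiply \eqref{insert} by $2^{-k\alpha}$, sum over $k\le J$ and take expectations. Using \eqref{rho} once more, we obtain
\[ \sum_{k\le J}2^{-k\alpha}L_{2^k}(\nu)\le C(\alpha)M+8\int\sum_k2^{k(1-\alpha)}\rho_k\,d\nu\le C'(\alpha)M. \]
Since $\lambda_k\le H'_-(2^{-k-1})\le2\cdot2^{k(1-\alpha)}$, we conclude by letting $J\to\infty$ and using \eqref{up1}.
\end{proof}

\subsection{\normalfont\itshape Wiener criterion for pure non-irrigability}

\begin{theorem}\label{t:wiener}
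Statement {\bf III} holds for every $\mu\in\CP(X)$.
\end{theorem}

\begin{proof}
The sets $G$ and $\{W^\mu<\infty\}$ can differ only at the point $o$, and they agree there if $\mu(\{o\})>0$. By Proposition \ref{p:bounded}, each non-zero restriction of $\mu$ to a set $\{j\le W^\mu<j+1\}$ is $\alpha$-irrigable. These restrictions add up to $\mu|_G$.

If $0\neq\nu\le\mu|_{X\setminus G}$, then $W^\nu\ge W^\mu=\infty$ $\nu$-a.e. Normalization only multiplies $W^\nu$ by a constant. By {\bf II}, $\nu$ is not $\alpha$-irrigable.
\end{proof}

\subsection{\normalfont\itshape Compact sets on which every measure is irrigable}
The next result contains {\bf IV}. It is an analogue of the majorizing measure theorem, and the minimax step is a form of Fernique's convexity argument (see \cite{Ta}).

\begin{theorem}\label{t:compact}
Let $A\subset X$ be compact and non-empty. With constants depending only on $\alpha$,
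\[ \sup_{\nu\in\CP(A)}E_\alpha(\nu)\sim\inf_{\mu\in\CP(A)}\ \sup_{x\in A}W^\mu(x). \]
If these quantities are infinite, then some $\nu\in\CP(A)$ is not $\alpha$-irrigable.
\end{theorem}

\begin{proof}
One inequality is Proposition \ref{p:bounded}. For the other, by {\bf II}, we may assume that $M=\sup_{\nu\in\CP(A)}\int W^\nu d\nu$ is finite, and it suffices to find $\mu\in\CP(A)$ with $W^\mu\le M$ on $A$. For $\varepsilon>0$ put
\[ W^\mu_\varepsilon(x)=\int_0^{|x|}\big(\varepsilon+\mu(B(x,r))\big)^{\alpha-1}dr . \]
For fixed $x$ this is a finite convex function of $\mu$ on the weakly compact set $\CP(A)$. It is lower semicontinuous, because the balls are closed. Let $\nu$ run over the convex set of finitely supported measures in $\CP(A)$. The minimax theorem \cite{Fa} gives
\[ \min_\mu\sup_{x\in A}W^\mu_\varepsilon(x)=\sup_\nu\min_\mu\int W_\varepsilon^\mu\,d\nu\le\sup_\nu\int W^\nu d\nu\le M . \]
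Thus the sets $\{\mu:W^\mu_\varepsilon\le M\text{ on }A\}$ are compact and non-empty, and they decrease as $\varepsilon\downarrow0$. By monotone convergence, a common element satisfies $W^\mu\le M$ on $A$.

Suppose now that the supremum is infinite. By \eqref{up1} there are $\nu_i\in\CP(A)$ with $\Lambda_\alpha(\nu_i)\ge4^i$. Put $\nu=\sum_{i\ge1}2^{-i}\nu_i$. Colour the points of an $n$-sample from $\nu_i$ independently and uniformly with $2^i$ colours. Each colour class has the law of a subset of an $n$-sample from $\nu$. By \eqref{tour2}, $L_n(\nu_i)\le2^iL_n(\nu)$. Hence $\Lambda_\alpha(\nu)\ge2^i$ for every $i$, and $E_\alpha(\nu)=\infty$ by \eqref{low1}.
\end{proof}

\section{Properties of $E_H$ for general costs}

\subsection{\normalfont\itshape Two measures with separated supports}
For $\mu^-,\mu^+\in\CP(X)$, let $d_H(\mu^-,\mu^+)$ be the infimum of \eqref{energy} over all $\eta$ such that $\gamma(0)$ has law $\mu^-$ and $\gamma(1)$ has law $\mu^+$.

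\begin{theorem}\label{t:pairs}
Suppose that the supports of $\mu^\pm$ lie in $B(o,R)$, at distance at least $a>0$ from each other. Then
\[ \frac{\max\big(E_H(\mu^-),E_H(\mu^+)\big)}{436\,(1+R/a)}\le d_H(\mu^-,\mu^+)\le E_H(\mu^-)+E_H(\mu^+). \]
In particular, in $\R^d$, $d_H(\mu^-,\mu^+)<\infty$ if and only if $J_H(\mu^-)+J_H(\mu^+)<\infty$.
\end{theorem}

\begin{proof}
Take independent curves from plans for $\mu^-$ and $\mu^+$. Run the first backwards and then the second. The mass through each point is at least that in either plan, and $h$ is non-increasing. This gives the upper bound.

For the lower bound, let $\eta$ be admissible and apply Lemma \ref{l:union}. Every component of $\bigcup_iK_i$ has $\CH^1$-measure at least $a$ and meets $B(o,R)$. Joining each component to $o$ produces a continuum of measure at most $(1+R/a)Z$ which contains all the endpoints. As in the proof of \eqref{low1}, we obtain $\Lambda_H(\mu^\pm)\le4(1+R/a)\CE_H(\eta)$. Now use \eqref{up1}.
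\end{proof}

\subsection{\normalfont\itshape The lines in $J_H$ are indispensable}

\begin{corollary}
Suppose that $\int_0^1H(m)\,dm/m=\infty$. There are two measures in $\CP(\R^2)$, both satisfying $\mu(B(x,r))\sim r$ for $0<r<1$ and $x$ in the support, of which exactly one is $H$-irrigable.
\end{corollary}

\begin{proof}
Length measure on a unit segment issuing from $0$ is $H$-irrigable. Let $\mu$ be the natural measure on the four-corner Cantor set of ratio $1/4$. In generation $j$ there are $4^j$ dyadic squares $Q$ of side $4^{-j}$. The closure of each contains four corner squares of mass $4^{-j-1}$.

No line meets all four of these. Indeed, a line meeting the two left squares is vertical or has slope at least $2$ in absolute value, while a line meeting the two lower squares has slope at most $1/2$ in absolute value. By compactness and scaling, there is an absolute constant $s_1>0$ such that $m_Q(s)\ge4^{-j-1}$ for $s<s_1$. Hence $J_H(\mu)\ge\frac12s_1^2\sum_jH(4^{-j-1})=\infty$, and {\bf I} applies.
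\end{proof}

\note{Remark} Inequalities \eqref{LnJ} and \eqref{JLn} show that $L_n\sim nJ_{H_{1/n}}(\mu)$ for every $n$ and every $\mu\in\CP(\R^d)$ with a finite first moment. The constants depend only on $d$. This determines the order of the expected length of a travelling salesman tour through a random sample, also for singular distributions.

\appendix
\section{On the length of tours}
A continuum $\Sigma$ in a metric space with $\CH^1(\Sigma)<\infty$ is the image of a closed curve of length at most $2\CH^1(\Sigma)$. This is Wa\.zewski's theorem; see \cite{AO}. Hence
\begin{equation}\label{tour1}
 \tau(F)\le2\CH^1(\Sigma)\qquad\text{for every finite }F\subset\Sigma .
\end{equation}
By the triangle inequality, $\tau$ is monotone under inclusion and, for finite sets $F,F'$ containing $o$,
\begin{equation}\label{tour2}
 \tau(F\cup F')\le\tau(F)+\tau(F'),\qquad \tau(F\cup\{x\})\le\tau(F)+2\dist(x,F).
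\end{equation}

\begin{lemma}\label{l:tours}
Suppose that $\int|x|\,d\mu<\infty$, and let $n\ge1$.
\begin{enumerate}
\item[(a)] $L_n\le L_{n+1}$ and $L_{2n}\le2L_n$.
\item[(b)] For $i\ge0$, $\delta_i=\int\!\int_0^{|x|}(1-\mu(B(x,r)))^i\,dr\,d\mu(x)$. Moreover,
\[ n\delta_{n-1}\le L_n\le2\sum_{i<n}\delta_i,\qquad \lim_{n\to\infty}L_n/n=0 . \]
\item[(c)] There is a finite set $F\ni o$ with $\tau(F)+n\int\dist(x,F)\,d\mu\le2L_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the upper bound for $L_n$ follow from \eqref{tour2}. The probability that $\dist(x,S_i)>r$ is $(1-\mu(B(x,r)))^i$ if $r<|x|$, and zero otherwise. This gives the formula for $\delta_i$. By separability, $\mu$-a.e.\ point lies in the support of $\mu$. Hence $\delta_i\downarrow0$ by dominated convergence, and $L_n/n\to0$.

In a shortest tour through $o,\xi_1,\dots,\xi_n$, list coinciding points consecutively. The edge leaving $\xi_i$ has length at least $\dist(\xi_i,\{o\}\cup\{\xi_j:j\le n,\ j\ne i\})$, whose expectation is $\delta_{n-1}$. Thus $L_n\ge n\delta_{n-1}$.

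Finally, for $F=S_n$, the quantity in (c) has expectation $L_n+n\delta_n\le2L_n$. Some realization of $S_n$ therefore satisfies (c).
\end{proof}

For a bounded set $K\subset\R^d$ and a dyadic cube $Q$, put
\[ \beta_K(Q)=\frac1{\ell(Q)}\inf_L\sup_{x\in K\cap3Q}\dist(x,L), \]
where $L$ runs over all lines, and $\beta_K(Q)=0$ if $K\cap3Q=\emptyset$.

\begin{theorem}[Jones \cite{Jo}, Okikiolu \cite{Ok}]\label{t:jones}
Let $d\ge2$. There is a constant $C=C(d)$ with the following properties.
\begin{enumerate}
\item[(a)] For every continuum $\Sigma\subset\R^d$, $\sum_Q\beta_\Sigma(Q)^2\ell(Q)\le C\CH^1(\Sigma)$.
\item[(b)] Every non-empty bounded set $K\subset\R^d$ is contained in a continuum $\Sigma$ such that $\CH^1(\Sigma)\le C\big(\diam K+\sum_Q\beta_K(Q)^2\ell(Q)\big)$.
\end{enumerate}
\end{theorem}

\section{Open problems}
\noindent{\bf Problem I.} Theorem \ref{t:pairs} requires separated supports. Is there an explicit two-sided estimate of $d_H(\mu^-,\mu^+)$ for arbitrary mutually singular measures?

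\medskip
\noindent{\bf Problem II.} Theorem \ref{t:wiener} concerns power costs. Find a pointwise test, in terms of the numbers $m_Q(s)$, for the purely non-irrigable part of a measure with respect to an arbitrary cost.

\end{document}
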